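\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cR{{\mathcal R}}
\newcommand\fl{{\mathfrak l}}
\newcommand\LCG{{\mathcal{LCG}}}
\newcommand\bfA{{\mathbf A}}
\newcommand\bfH{{\mathbf H}}
\newcommand\bfL{{\mathbf L}}
\newcommand\bfN{{\mathbf N}}
\DeclareMathOperator{\ci}{ci}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand\step[1]{\par\medskip\noindent{\bf #1}}

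\title{On the existence and shape of colimits in the category of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a diagram of locally compact groups has a colimit in the category of locally compact groups exactly when two obstructions vanish, one involving commensurated subgroups and the other Iwasawa's characteristic index. We then show that every pushout in that category is either an ordinary amalgam over an open subgroup or degenerate in a precise sense, and we determine which amalgams over a compact group have a pushout. No connectedness or countability is assumed.

We also characterize the epimorphisms of the category. An almost-connected pushout always receives an epimorphism from one of its factors.
\end{abstract}

\noindent{\em Key words: locally compact group; colimit; pushout; amalgam; epimorphism; characteristic index; commensurated subgroup}

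\medskip

\noindent MSC 2020: 22D05; 18A30; 18A20; 20E06; 22E15

\section*{Introduction}

Groups, topological groups and compact groups all form cocomplete categories: one takes the abstract colimit and, where needed, topologizes or compactifies it universally. No such recipe is available in the category $\LCG$ of locally compact Hausdorff groups. Chirvasitu \cite{chi} showed that two or more non-trivial almost-connected groups, one of them connected, never have a coproduct there. On the other hand, groups sharing an {\it open} subgroup always have a pushout, namely their usual amalgamated product. This paper asks, for arbitrary locally compact groups, which colimits exist and how far a pushout can be from an open amalgam.

Call a cocone $(G_j\to M)$ on a diagram in $\LCG$ a {\it completion} if the images of the $G_j$ generate a dense subgroup of $M$. Write $M^c$ for the closed normal subgroup generated by the images of the identity components $G_{j,0}$. It is connected, so it has a {\it characteristic index} $\ci(M^c)$: the dimension of its quotient by a maximal compact subgroup. Call a subgroup of the abstract colimit {\it admissible} if it is commensurated and all of its conjugates pull back to open subgroups of the $G_j$. The existence question is answered by Theorem \ref{th:colim}:

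\begin{theorem}\label{th:i1}
A diagram in $\LCG$ has a colimit if and only if
\begin{enumerate}[(a)]
\item some admissible subgroup is virtually contained in all others, and
\item $\ci(M^c)$ is bounded as $M$ ranges over the completions.
\end{enumerate}
\end{theorem}

Condition (a) is automatic for Lie groups and for connected groups. For those, the characteristic-index obstruction introduced in \cite{chi} is therefore the only one, once it is measured on $M^c$.

The central result, Theorem \ref{th:push}, describes pushouts. For a subgroup $S$ of a locally compact group, let $\widehat S$ be the intersection of the open subgroups containing $S$.

\begin{theorem}\label{th:i2}
Let $L$ be the pushout in $\LCG$ of a family of morphisms $H\to G_i$, and denote the images in $L$ by the same letters.
\begin{enumerate}[(a)]
\item Either all but at most one of the $G_i$ lie in $\widehat H$, or $\widehat H$ is open and $L$ is the ordinary amalgamated product of the $\widehat{G_i}$ over $\widehat H$.
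\item Either all but at most one of the $G_i$ fix every $H$-fixed vector in every finite-dimensional real representation of $L$, or $\widehat H$ does. The same holds over $\bQ_p$ if $H$ is compactly generated.
\item If $L$ is almost-connected then one of the maps $G_i\to L$ is an epimorphism.
\end{enumerate}
\end{theorem}

The theorem of \cite{chi} follows from (b) with $H$ trivial. The degenerate alternatives do occur in non-trivial ways (\S\ref{ss:ex}): for instance, $SL(3,\bC)$ is the pushout of two parabolic subgroups over a Borel subgroup.

For general $H$ these are necessary conditions. For compact $H$ we obtain a necessary and sufficient one. Let $D_i$ be the common kernel in $G_i$ of all cocones with totally disconnected target, and $R_i$ that of all cocones into the groups $GL(n,\bR)$.

\begin{theorem}\label{th:i3}
Let $H$ be compact, and suppose no $G_{i,0}$ has a non-trivial morphism to $\bR$. The family $H\to G_i$ has a pushout in $\LCG$ if and only if
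\begin{enumerate}[(i)]
\item $HD_i$ is open in $G_i$ for all $i$, or equals $G_i$ for all but at most one $i$; and
\item $HR_i$ contains $G_{i,0}$ for all $i$, or equals $G_i$ for all but at most one $i$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:cpct} removes the hypothesis on $G_{i,0}$ at the price of one further finiteness condition.

Part (c) of Theorem \ref{th:i2} calls for a description of the epimorphisms of $\LCG$, which need not have dense image. Theorem \ref{th:epi} supplies it. Here $n(G_0)$ is the common kernel of the morphisms from $G_0$ to compact groups.

\begin{theorem}
A morphism $H\to G$ is an epimorphism in $\LCG$ if and only if $H$ has dense image in $G/n(G_0)$ and every $H$-fixed vector in a finite-dimensional real representation of $G$ is $G$-fixed.
\end{theorem}

Besides \cite{chi}, the closest earlier work is the following.
\begin{itemize}
\item Gl\"ockner, Gramlich and Hartnick \cite[\S 2]{ggh} obtain colimits in $\LCG$, under countability assumptions, when the abstract colimit already carries a suitable locally compact topology.
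\item The totally disconnected half of Theorem \ref{th:i1} (Proposition \ref{pr:td}) is essentially the theory of Schlichting and Belyaev completions, as developed by Reid and Wesolek \cite{rw}. The passage from there to $\LCG$ is what is added here.
\item Pushouts always exist among compact groups and among affine group schemes. They are studied in \cite{chi-push} and \cite{dw} respectively.
\item Epimorphisms of compact groups are onto \cite{pog,reid}, while those of Lie groups need not have dense image (see \cite[\S 5]{pu}). The fixed-vector condition is the one that characterizes epimorphisms of linear algebraic groups \cite{bb}.
\end{itemize}

\section{Preliminaries}\label{se:prel}

Diagrams are small and morphisms are continuous. Representations are continuous and finite-dimensional, and real unless another field is named. We abbreviate ``totally disconnected locally compact'' to {\it tdlc}. A morphism is {\it proper} if preimages of compact sets are compact. The following standard facts will be used freely.

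\begin{itemize}
\item A locally compact group $G$ has an open subgroup $O$ that is {\it almost-connected}, meaning that $O/G_0$ is compact. Open subgroups of $O$ have finite index. There are arbitrarily small compact normal subgroups $K\trianglelefteq O$ with $O/K$ Lie \cite[\S 4.6]{mz}, and each $G_0K$ is then open.

\item In a tdlc group the compact open subgroups form a neighborhood basis of $1$, and every compact subgroup is an intersection of them. A morphism from a tdlc group to a real Lie group has open kernel.

\item A connected locally compact group $G$ has maximal compact subgroups $K$, all connected and mutually conjugate. There are homeomorphisms $G\cong K\times\bR^r$ and $G/K\cong\bR^r$, and $\ci(G):=r$ \cite[Theorem 13]{iw}. Dividing by a compact normal subgroup does not change $\ci$. For closed connected $N\trianglelefteq G$ we have $\ci(G)=\ci(N)+\ci(G/N)$ \cite[Lemma 4.10]{iw}.

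\item A connected locally compact $G$ has a largest compact normal subgroup $W(G)$, and $G$ is the product of $W(G)$ and its centralizer \cite[Theorem 2]{iw}. The quotient $G/W(G)$ is Lie and has no non-trivial compact normal subgroups, so its center has the form $\bR^a\times\bZ^b$.

\item (Freudenthal--Weil; see \cite[16.4.6]{dix}.) If a connected locally compact group injects continuously into a compact group, or has cocompact center, then it is the direct product of a vector group and a compact group.

\item If $O$ is a common open subgroup of locally compact groups $G_i$, the abstract amalgam $\ast_O\, G_i$ has a unique group topology in which $O$ is an open topological subgroup \cite[Proposition 8.B.9]{ch}. It is the pushout in $\LCG$, and it acts on its Bass--Serre tree \cite{ser} with open stabilizers.
\end{itemize}

\section{Characteristic indices and proper morphisms}

The inequality below is due to Chirvasitu \cite[\S 2]{chi} (see also \cite{chi-ci}). We need the case of equality, and one argument gives both.

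\begin{proposition}\label{pr:ci}
Let $f:G\to H$ be a morphism of connected locally compact groups with dense image. Then $\ci(G)\ge\ci(H)$, and if equality holds then $f$ is proper.
\end{proposition}
\begin{proof}
Dividing $H$ and then $G$ by suitable compact normal subgroups affects neither the indices nor properness, so we assume both groups are Lie. Let $K\le H$ be maximal compact.

\step{Step 1: $H=f(G)K$.} This is classical, going back to Malcev, but the proof is short. The group $f(G)$ preserves $\mathfrak a:=df(\Lie G)$ and acts trivially on $E:=\Lie(H)/\mathfrak a$. By density so does $H$, so $\mathfrak a$ is an ideal with abelian quotient. Integrate to a morphism $q:\widetilde H\to E$ on the universal cover. Its kernel is connected and projects onto $f(G)$, so density of $f(G)$ means that $q(\pi_1H)$ is dense in $E$. The preimage $\widetilde K$ of $K$ contains $\pi_1H$, and is connected because $H/K$ is simply connected. Thus $q(\widetilde K)$ is a dense linear subspace of $E$, hence all of $E$.

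\step{Step 2: counting dimensions.} Put $S:=f^{-1}(K)$. By Step 1, $G/S\cong H/K$ is contractible, so $S$ is connected and $S\le G$ is a homotopy equivalence. Maximal compact subgroups of $S$ and $G$ are then homotopy equivalent closed manifolds and have the same dimension. Hence
\[
\ci(G)=\dim G/S+\ci(S)=\ci(H)+\ci(S).
\]
If $\ci(G)=\ci(H)$ then $S$ is compact. The map $G\to H/K$ is then proper, and since it factors through $f$, so is $f$.
\end{proof}

\section{Existence of colimits}

Fix a diagram in $\LCG$ with objects $G_j$, and let $\Gamma$ be its colimit as an abstract group. Completions $M$ and their subgroups $M^c$ are as in the Introduction.

\begin{definition}
A subgroup $\Lambda\le\Gamma$ is {\it admissible} if, for all $\gamma\in\Gamma$, the index $[\Lambda:\Lambda\cap\gamma\Lambda\gamma^{-1}]$ is finite and $\gamma\Lambda\gamma^{-1}$ has open preimage in every $G_j$.
\end{definition}

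\begin{theorem}\label{th:colim}
The diagram has a colimit in $\LCG$ if and only if
\begin{enumerate}[(a)]
\item there is an admissible $\Lambda$ with $[\Lambda:\Lambda\cap\Lambda']<\infty$ for every admissible $\Lambda'$, and
\item $\ci(M^c)$ is bounded over all completions $M$.
\end{enumerate}
\end{theorem}

Write $M'\ge M$ if there is a morphism of completions $M'\to M$. Such a morphism is unique and has dense image. It maps $M'^c$ densely into $M^c$, so by Proposition \ref{pr:ci}
\begin{equation}\label{eq:mono}
M'\ge M\quad\Longrightarrow\quad \ci(M'^c)\ge\ci(M^c).
\end{equation}
Completions have cardinality at most $2^{2^{|\Gamma|}}$, so up to isomorphism they form a set. The set is directed: take the closure of the image of $\Gamma$ in $M\times M'$.

A colimit is the same thing as a largest completion. Indeed, every cocone factors through a completion; and if $L$ is a colimit and $L'$ is the closure of the image of $\Gamma$, then the induced map $L\to L'\le L$ is the identity. The same remarks apply within tdlc groups, where we call a largest tdlc completion the {\it tdlc colimit}.

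\begin{lemma}\label{le:stab}
If there is a completion $M$ such that $M'\to M$ is proper for all $M'\ge M$, then there is a largest completion. The same holds for tdlc completions.
\end{lemma}
\begin{proof}
The fiber product over $M$ of all $M'\ge M$ maps properly to $M$ by Tychonoff's theorem, so it is locally compact. It is totally disconnected if the $M'$ are. The closure of the image of $\Gamma$ in it dominates every $M'\ge M$, and hence by directedness every completion.
\end{proof}

\begin{proposition}\label{pr:td}
The tdlc colimit exists if and only if condition (a) holds.
\end{proposition}
\begin{proof}
The preimage in $\Gamma$ of a compact open subgroup of a tdlc completion is admissible. Every admissible $\Lambda$ arises this way from its Schlichting completion \cite{rw}, the closure of the image of $\Gamma$ in $\mathrm{Sym}(\Gamma/\Lambda)$. There the stabilizer of the base point is open, and is compact because $\Lambda$ has finite orbits. The maps from the $G_j$ are continuous by the openness requirement.

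If the tdlc colimit exists, the preimage of any of its compact open subgroups therefore witnesses (a).

Conversely, let $\Lambda$ witness (a), and realize it as the preimage of a compact open $U\le M$. Given a morphism $\pi:M'\to M$ of tdlc completions, choose a compact open $U'\le\pi^{-1}(U)$, with preimage $\Lambda'\le\Lambda$. By density $[\pi^{-1}(U):U']=[\Lambda:\Lambda']<\infty$. So $\pi^{-1}(U)$ is compact, $\pi$ is proper, and Lemma \ref{le:stab} applies.
\end{proof}

In general $M_0$ can be much larger than $M^c$, as when a discrete free group is dense in a Lie group. Above the tdlc colimit this no longer happens.

\begin{lemma}\label{le:cocpct}
Suppose the tdlc colimit $T$ exists, and let $M\ge T$. Then $M/M_0\cong T$ and $M_0/M^c$ is compact. In particular $\ci(M_0)=\ci(M^c)$.
\end{lemma}
\begin{proof}
The tdlc completion $M/M_0$ dominates $T$, so it equals $T$. Let $Q$ be the quotient of $M/M^c$ by $W(M_0/M^c)$. We must show that $Q_0$ is trivial.

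Take an almost-connected open subgroup of $Q$, and in it a compact normal subgroup $U$ with Lie quotient. The Lie group $Q_0$ has no non-trivial compact normal subgroups, so $U\cap Q_0=\{1\}$. Hence $U$ is profinite and $Q_0\times U$ is an open subgroup of $Q$. Projecting to $Q_0$ shows that every morphism from a tdlc group to $Q$ carries some open subgroup into $U$.

Apply this to the conjugation maps $U\to Q$. It follows that the open subgroups of $U$ form a neighborhood basis of $1$ for a finer, tdlc group topology on $Q$; call the resulting group $Q^\delta$. Apply it next to the maps $G_j/G_{j,0}\to Q$. It follows that the cocone remains continuous into $Q^\delta$. We obtain morphisms of cocones
\[
Q\longrightarrow T\longrightarrow Q^\delta\longrightarrow Q.
\]
The composite is the identity by density, and it kills $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:colim}]
If $L$ is a colimit then $L/L_0$ is the tdlc colimit, which gives (a), and \eqref{eq:mono} gives (b).

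Conversely, let $T$ be the tdlc colimit. By (b) and Lemma \ref{le:cocpct} we can choose $M\ge T$ with $\ci(M_0)$ maximal. By Lemma \ref{le:stab} it suffices to show that every morphism of completions $\pi:M'\to M$ is proper. Note that $\pi$ induces the identity on $M'/M'_0=T=M/M_0$.

The subgroup $N:=\overline{\pi(M'_0)}$ is normal in $M$. Let $O'\le M'$ and $O\le M$ be the preimages of a compact open subgroup of $T$. The profinite group $O'/M'_0$ maps densely into $O/N$, hence onto it. So $O/N$ is profinite and $N=M_0$. By Proposition \ref{pr:ci} and maximality, $M'_0\to M_0$ is proper.

Finally, let $C\subseteq M$ be compact, and choose a compact $C'\subseteq M'$ with the same image in $T$. Then $\pi^{-1}(C)$ lies in the compact set $C'\cdot\big(M'_0\cap\pi^{-1}(\pi(C')^{-1}C)\big)$.
\end{proof}

\begin{corollary}\label{co:lie}
\begin{enumerate}[(1)]
\item A diagram of tdlc groups has a colimit in $\LCG$ if and only if it has a tdlc colimit.
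\item If every $G_j$ is Lie or connected, the colimit exists if and only if (b) holds.
\item Suppose the $G_j$ are connected, simply connected Lie groups, and let $\mathfrak g$ be the colimit of their Lie algebras among all real Lie algebras. The colimit exists in $\LCG$ if and only if the finite-dimensional quotients of $\mathfrak g$ without compact simple ideals have bounded dimension.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) all $M^c$ are trivial. In (2) the normal closure in $\Gamma$ of the $G_{j,0}$ is the smallest admissible subgroup.

For (3), the simply connected group $Q$ attached to a finite-dimensional quotient $\mathfrak q$ of $\mathfrak g$ is a completion, and every Lie completion is dominated by such a $Q$. So (b) says that $\ci(Q)$ is bounded. Compact simple ideals give compact direct factors, so we may assume $\mathfrak q$ has none. Write $\mathfrak q=\mathfrak r\oplus\mathfrak k\oplus\mathfrak p$, with $\mathfrak r$ the radical and $\mathfrak k\oplus\mathfrak p$ a Cartan decomposition of a Levi factor. Then $\dim(\mathfrak r\oplus\mathfrak p)\le\ci(Q)$. The action of $\mathfrak k$ on $\mathfrak r\oplus\mathfrak p$ is faithful, its kernel being a compact semisimple ideal. Thus $\ci(Q)\le\dim\mathfrak q\le\ci(Q)+\ci(Q)^2$.
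\end{proof}

\section{Epimorphisms}

The subgroup $n(G_0)$ of the Introduction is closed and normal in $G$. By Freudenthal--Weil, $G_0/n(G_0)$ is the product of a vector group and a compact group.

\begin{theorem}\label{th:epi}
A morphism $H\to G$ is an epimorphism in $\LCG$ if and only if
\begin{enumerate}[(1)]
\item the image of $H$ is dense in $G/n(G_0)$, and
\item every $H$-fixed vector in a representation of $G$ is $G$-fixed.
\end{enumerate}
If $G$ is almost-connected then (2) implies (1).
\end{theorem}

We identify $H$ with its image and first give a criterion for (1).

\begin{lemma}\label{le:dense}
Suppose that for every open subgroup $O\le G$ we have $HO=G$, and every $(H\cap O)$-fixed vector in an orthogonal representation of $O$ is $O$-fixed. Then (1) holds.
\end{lemma}
\begin{proof}
Put $S:=\overline{H\,n(G_0)}$. The first hypothesis says that $HG_0$ is dense, so it suffices to show $G_0\le S$. Take an arbitrarily small compact $K$ as in Section \ref{se:prel}, and set $O:=G_0K$. The connected Lie group $P:=O/n(G_0)K$ has cocompact center, so $P\cong\bR^m\times C$ with $C$ compact. The image $S'$ of $S\cap O$ in $P$ is closed, and has the same fixed vectors as $P$ in all orthogonal representations of $P$.

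The projection of $S'$ to $\bR^m$ is closed and is killed by no non-trivial character. So $S'$, and hence $S'_0$, projects onto $\bR^m$. The adjoint representation of $P$ is orthogonal, and the orthogonal projection onto $\Lie(S')$ is an $S'$-fixed vector in $\mathrm{End}(\Lie P)$. It is thus $P$-fixed, and $S'_0$ is normal. Now $P/S'_0$ is a compact group, and the Peter--Weyl theorem gives $S'=P$. Therefore $G_0\subseteq SK$ for all $K$, so $G_0\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:epi}]
{\bf Necessity.} Suppose $G$ acts continuously on a locally compact abelian group $V$ and $v\in V$ is $H$-fixed. The inclusion $G\to V\rtimes G$ and its conjugate by $v$ agree on $H$, so $v$ is $G$-fixed. This gives (2). Taking for $v$ the indicator function of $HO/O$ in $V=(\bZ/2)^{G/O}$ gives $HO=G$ for open $O$.

We may thus choose representatives $t_x\in H$ for the cosets $x\in G/O$, with $t_O=1$. A morphism $\alpha$ from $O$ to a compact group $C$ induces a morphism
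\[
G\to C^{G/O}\rtimes G,\qquad g\mapsto\Big(\big(\alpha(t_x^{-1}g\,t_{g^{-1}x})\big)_x,\ g\Big).
\]
The induced morphism determines $\alpha$, and its restriction to $H$ depends only on $\alpha|_{H\cap O}$. So $\alpha$ is determined by $\alpha|_{H\cap O}$. Given an $(H\cap O)$-fixed vector $v$ in an orthogonal representation $V$ of $O$, apply this to $V\oplus\bR$ and its conjugate by the reflection in the line through $(v,1)$. We find that $O$ preserves that line, and so fixes $v$. Lemma \ref{le:dense} yields (1).

\step{The almost-connected case.} Here open subgroups $O$ have finite index. Condition (2), applied to $\bR[G/O]$ and then to representations induced from $O$, gives the two hypotheses of Lemma \ref{le:dense}.

\step{Sufficiency.} Let $\alpha,\beta:G\to M$ agree on $H$, and put $c(g):=\beta(g)\alpha(g)^{-1}$, so that
\[
c(gg')=c(g)\cdot\alpha(g)c(g')\alpha(g)^{-1}.
\]
Modulo $M_0$ the two morphisms agree on the dense subgroup $HG_0$, so $c$ takes values in $M_0$.

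Let $W:=W(M_0)$ and $\mathfrak m:=\Lie(M_0/W)$. The identity of $\mathfrak m$ intertwines $\Ad\alpha$ and $\Ad\beta$ on $H$, hence on $G$ by (2). So $\bar c:=c\bmod W$ takes values in the center $\bR^a\times\bZ^b$ of $M_0/W$. The conjugation action of $G$ on that center extends to a representation on $V:=\bR^{a+b}$. Then $g(v,t):=(gv+t\bar c(g),t)$ is a representation on $V\oplus\bR$ in which $H$ fixes $(0,1)$. By (2), $\bar c$ is trivial, so $c$ takes values in $W$.

Let $C$ be the centralizer of $W$ in $M_0$. Since $M_0=WC$, the map $g\mapsto(c(g),\alpha(g)C)$ is a morphism from $G_0$ to the compact group $W\rtimes(M_0/C)$. It kills $n(G_0)$. So $\alpha$ and $\beta$ agree on $H\,n(G_0)$, which is dense.
\end{proof}

\section{The structure of pushouts}

Recall that $\widehat S$ is the intersection of the open subgroups containing $S$. It always contains the identity component.

\begin{theorem}\label{th:push}
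Let $L$ be the pushout in $\LCG$ of a non-empty family $H\to G_i$, and denote the images in $L$ by the same letters.
\begin{enumerate}[(a)]
\item If at least two $G_i$ are not contained in $\widehat H$, then $\widehat H$ is open and $L=\ast_{\widehat H}\,\widehat{G_i}$.
\item Let $k=\bR$, or let $k=\bQ_p$ and $H$ be compactly generated. If at least two $G_i$ each move some $H$-fixed vector in some $k$-representation of $L$, then $\widehat H$ fixes all $H$-fixed vectors in all $k$-representations of $L$.
\item If $L$ is almost-connected then some $G_i\to L$ is an epimorphism.
\end{enumerate}
\end{theorem}

For (a) and (b) we work with two factors. Let $A_1$ be the closure of one $G_i$, and $A_2$ the closed subgroup generated by the others. Both contain $H$, together they generate a dense subgroup of $L$, and the universal property gives:
\begin{equation}\label{eq:glue}
\text{morphisms $A_1\to M$ and $A_2\to M$ in $\LCG$ that agree on $H$ extend jointly to $L$.}
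\end{equation}

\subsection{Open subgroups}

\begin{proposition}\label{pr:open}
If neither $A_1$ nor $A_2$ lies in $\widehat H$, then $\widehat H$ is open.
\end{proposition}
\begin{proof}
Choose $a_s\in A_s\setminus\widehat H$ for $s=1,2$, and an almost-connected open subgroup $U\le L$. The group $\widehat H$ is the intersection of the open subgroups $O\ge H$ containing neither $a_1$ nor $a_2$. It suffices to prove that every such $O$ contains
\[
U':=U\cap a_1Ua_1^{-1}\cap a_2Ua_2^{-1}.
\]

Form the locally compact group $L*_OL$, and map $A_s$ into the $s$th copy of $L$. By \eqref{eq:glue} this extends to $\varphi:L\to L*_OL$, and by density $\varphi$ is a section of the folding map $L*_OL\to L$. Through $\varphi$, the group $L$ acts on the Bass--Serre tree without inversions and with open stabilizers. Let $e=[v_1,v_2]$ be the base edge. Its stabilizer $\varphi^{-1}(O)$ lies in $O$, as one sees by folding. Hence $a_s$ fixes $v_s$ and moves $e$.

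The orbits of $U$ are finite, so $U$ fixes a vertex $x$. Choose $s$ so that $v_s$ is the endpoint of $e$ farther from $x$. The geodesics $[x,v_s]$ and $[a_sx,v_s]$ end in the distinct edges $e$ and $a_se$, so the geodesic $[x,a_sx]$ contains $e$. Since $U'$ fixes $x$ and $a_sx$, it fixes $e$. Thus $U'\le O$.
\end{proof}

\subsection{Fixed vectors}

Let $k$ be as in Theorem \ref{th:push}(b), with algebraic closure $\bar k$.

\begin{proposition}\label{pr:vec}
Let $\rho_0:L\to GL(V_0)$ be a $k$-representation. If $v\in V_0$ is fixed by $H$ but by neither $A_1$ nor $A_2$, then $\widehat H$ fixes $v$.
\end{proposition}

We attach to $\rho_0$ a closed normal subgroup $K\trianglelefteq L$ and a finite-dimensional Lie algebra $\fl$.
\begin{itemize}
\item If $k=\bR$, put $K:=W(L_0)\cap\ker\rho_0$. Then $K$ is compact and $L_0/K$ is Lie, and $\fl:=\Lie(L_0/K)$.
\item If $k=\bQ_p$, put $K:=\ker\rho_0$. Then $L/K$ is tdlc and its compact open subgroups embed in $GL(V_0)$. So it is a $p$-adic Lie group, and $\fl:=\Lie(L/K)$.
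\end{itemize}
In both cases $L/K$ acts on $\fl$ by $\Ad$. Put $\rho:=\rho_0\oplus\Ad$. Let $\bfL$ be the group of $\bar k$-points of the Zariski closure of $\rho(L)$, and $\cR:=k[\bfL]$. Elements of $\cR$ are determined by the functions they induce on $L$. Each $\eta\in\fl$ acts on $\cR$ as the derivation
\[
(\eta f)(x)=\tfrac{d}{dt}\big|_{t=0}\,f(\exp(t\eta)x).
\]
For $S\le L$, write $\cR^S$ for the algebra of right-$S$-invariant functions in $\cR$. The group $L$ acts on it locally finitely by left translation.

Say that we are in the {\it bounded case} if $k=\bQ_p$ and all eigenvalues of all elements of $L$ on $\cR^H$ have absolute value $1$. The next lemma uses a cocycle of the ``bending'' type familiar from \cite{jm}.

\begin{lemma}\label{le:split}
Outside the bounded case there is a non-zero $f_0\in\cR^H$ such that, for all $f\in\cR^H$ and $\eta\in\fl$,
\[
\eta(f_0^nf)\in\cR^{A_1}+\cR^{A_2}\qquad\text{for all sufficiently large }n.
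\]
\end{lemma}
\begin{proof}
{\bf Step 1: a cocycle.} Fix $f\in\cR^H$, and let $V$ be the finite-dimensional span of its right translates, with $L$ acting by right translation. Then $f\in V$ is $H$-fixed, and $f(x)=\lambda(xf)$ where $\lambda\in V^*$ is evaluation at $1$. Map $A_1$ to $V\rtimes L$ by the inclusion, and $A_2$ by the conjugate of the inclusion by $f$. By \eqref{eq:glue} we obtain a continuous $c:L\to V$ with
\[
c(xy)=c(x)+xc(y),\qquad c|_{A_1}=0,\qquad c(a)=f-af\quad(a\in A_2).
\]
As $K$ acts trivially on $V$, the restriction $c|_K$ is an $L$-equivariant homomorphism. Let $V'$ be the span of $c(K\cap U)$, for an almost-connected open subgroup $U\le L$. Any two such subgroups are commensurable, so $V'$ is independent of $U$ and is $L$-invariant.

\step{Step 2: if $\lambda(V')=0$ then $\eta f\in\cR^{A_1}+\cR^{A_2}$.} Let $\bar c:L\to V/V'$ be the reduction of $c$. It descends to $L/K'$, where $K':=\ker(\bar c|_K)$ is normal in $L$ and open in $K$. The map $L/K'\to L/K$ is a local isomorphism, so $\exp(t\eta)$ makes sense in $L/K'$ for small $t$. Continuous homomorphisms of Lie groups over $k$ are analytic, so $\bar c$ has a derivative $\delta:\fl\to V/V'$. Now write $f=f_1+f_2$ with
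\[
f_1(x):=-\lambda(c(x)),\qquad f_2(x):=\lambda(c(x)+xf).
\]
These are functions on $L/K'$, and $f_s$ is right-$A_s$-invariant. They need not lie in $\cR$, but their derivatives do. Indeed, $\exp(t\eta)x=x\exp(t\Ad(x^{-1})\eta)$, so the cocycle identity gives
\[
(\eta f_1)(x)=-\lambda\big(x\,\delta(\Ad(x^{-1})\eta)\big).
\]
This is a matrix coefficient of the algebraic representation $\mathrm{Hom}(\fl,V/V')$ of $\bfL$. Since $\eta$ commutes with right translations, $\eta f_1\in\cR^{A_1}$ and $\eta f_2=\eta f-\eta f_1\in\cR^{A_2}$.

\step{Step 3: $k=\bR$.} Here $K$ is compact, so $V'=0$ for every $f$. Take $f_0=1$.

\step{Step 4: $k=\bQ_p$.} Choose $g\in L$ having an eigenvalue of absolute value $>1$ on $\cR^H$. Let $N$ be the larger of the two indices $[U:U\cap g^{\pm1}Ug^{\mp1}]$.

We use the formula for the scale in a $p$-adic Lie group \cite{gl,wil-scale}: the minimum of $[yUy^{-1}:U\cap yUy^{-1}]$ over compact open subgroups $U$ is the product of the absolute values $>1$ of the eigenvalues of $\Ad(y)$. It shows that on the Lie algebra of any $p$-adic Lie quotient of $L$, the eigenvalues of $g$ have absolute value in $[N^{-1},N]$. The group $L/\ker(c|_K)$ is such a quotient, because it acts faithfully on the sum of $\rho$ and the affine representation defined by $c$. The image of $K$ in it has Lie algebra $V'$. So the bound holds for the eigenvalues of $g$ on $V'$ and on its dual, whatever $f$ is.

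For $r>0$ let $\cR^H_r$ consist of the functions all of whose generalized $g$-eigencomponents have eigenvalues of absolute value $>r$. The map $V^*\to\cR^H$ sending $\mu$ to $x\mapsto\mu(xf)$ is injective and $L$-equivariant, and sends $\lambda$ to $f$. So if $f\in\cR^H_N$, the eigenvalues involved in $\lambda$ are too large to occur in the dual of $V'$. Then $\lambda(V')=0$ and Step 2 applies.

Finally, choose $0\ne f_0\in\cR^H_r$ with $r>1$. We have $\cR^H_r\cR^H_{r'}\subseteq\cR^H_{rr'}$, and every $f\in\cR^H$ lies in some $\cR^H_{r'}$. Hence $f_0^nf\in\cR^H_N$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:vec}]
{\bf Step 1: the bounded case.} Let $V_1$ be the span of $Lv$. Matrix coefficients embed $V_1^*$ equivariantly in $\cR^H$. So every element of $L$ has eigenvalues of absolute value $1$ on $V_1$, and generates a bounded subgroup of $GL(V_1)$. By Parreau's theorem \cite{par}, a boundedly generated subgroup of $GL(V_1)$ with this property is bounded. Thus $H$ preserves a $\bZ_p$-lattice $\Lambda\subset V_1$, which we may assume contains $v$. The open subgroups
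\[
\{x\in L\ |\ x\Lambda=\Lambda,\ xv-v\in p^n\Lambda\},\qquad n\ge0,
\]
contain $H$, and their intersection fixes $v$.

\step{Step 2: a coset graph.} From now on we have $f_0$ as in Lemma \ref{le:split}. For $S=H,A_1,A_2$ consider the observable hull (cf.\ \cite{bhm})
\[
\mathbf S:=\{y\in\bfL\ |\ f(xy)=f(x)\text{ for all }f\in\cR^S,\ x\in\bfL\}.
\]
It is a Zariski-closed subgroup containing $\rho(S)$, and $\bfH\le\bfA_1\cap\bfA_2$. The matrix coefficients of $v$ lie in $\cR^H$, so $\bfH$ fixes $v$. Consequently $\bfH\ne\bfA_1$ and $\bfH\ne\bfA_2$. The algebra $\cR^H\otimes\bar k$ is stable under left translation by $\bfL$, so it separates the points of $\bfL/\bfH$.

Let $X$ be the bipartite graph with vertices $\bfL/\bfA_1\sqcup\bfL/\bfA_2$ and edges $\bfL/\bfH$, where $x\bfH$ joins $x\bfA_1$ to $x\bfA_2$. We show that the stabilizer of $v$ in $L$ is open, which suffices. There are two cases.

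\step{Step 3: $X$ contains a cycle.} Let $x_1\bfH,\dots,x_{2m}\bfH$ be its distinct consecutive edges ($m=1$ is allowed). After a translation, $f_0(x_1)\ne0$. Consecutive edges share vertices of the two types alternately, so
\[
\sum_j(-1)^jF(x_j)=0\qquad\text{for all }F\in(\cR^{A_1}+\cR^{A_2})\otimes\bar k.
\]
Choose $u\in\cR^H\otimes\bar k$ with $u(x_1)=1$ and $u(x_j)=0$ for $j>1$. Given $f\in\cR^H$ and $\eta\in\fl$, put $w:=f_0^nu^2$ with $n$ large. By Lemma \ref{le:split} the identity applies to $F=\eta(w)$ and $F=\eta(wf)$. Both are multiples of $u$, so the terms with $j>1$ vanish. Hence $\eta(w)(x_1)=\eta(wf)(x_1)=0$. As $w(x_1)\neq0$, the Leibniz rule gives $(\eta f)(x_1)=0$.

Taking for $f$ the matrix coefficients of $v$, we get $d\rho(\fl)x_1v=0$. The space $d\rho(\fl)\otimes\bar k$ is normalized by $\rho(L)$, hence by $\bfL$, so $d\rho(\fl)v=0$. For $k=\bQ_p$ this says that the stabilizer of $v$ is open. For $k=\bR$ it says that $v\in V_0^{L_0}$. That space is a real representation of the tdlc group $L/L_0$, so the stabilizer is again open.

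\step{Step 4: $X$ is a forest.} We claim that $\bfH$ has finite index in $\bfA_1$ and $\bfA_2$. Suppose, say, that $\dim\bfA_1>\dim\bfH$. Pick $b\in\bfA_2\setminus\bfH$ and an irreducible curve $C\subset\bfA_1\setminus\bfH$ not contained in a single coset $a\bfH$. Then $C$ meets each such coset in a finite set. For $(a_1,\dots,a_n)\in C^n$ the edges
\[
\bfH,\quad a_1\bfH,\quad a_1b\bfH,\quad a_1ba_2\bfH,\quad\dots,\quad a_1b\cdots a_nb\bfH
\]
form a path without backtracking. In a forest such a path is determined by its first and last edges. So the product $a_1b\cdots a_nb$ leaves finitely many choices for $a_1$, then finitely many for $a_2$, and so on. The resulting morphism $C^n\to\bfL$ has finite fibers, which is absurd for $n>\dim\bfL$.

Thus $\bfH$, $\bfA_1$ and $\bfA_2$ have a common identity component $\bfN$. It is normalized by $\rho(A_1)$ and $\rho(A_2)$, so it is normal in $\bfL$. Form the discrete amalgam of finite groups
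\[
\Delta:=(\bfA_1/\bfN)*_{\bfH/\bfN}(\bfA_2/\bfN).
\]
The maps $A_s\to\bfA_s/\bfN$ have closed kernels of finite index, so they are continuous. By \eqref{eq:glue} they extend to a morphism $L\to\Delta$, with open kernel $O$. On the dense subgroup $\langle A_1,A_2\rangle$, the composite $L\to\Delta\to\bfL/\bfN$ coincides with $\rho\bmod\bfN$. The closed subgroup $\rho^{-1}(\bfN)$ therefore contains a dense subgroup of $O$, hence all of $O$. As $\bfN\le\bfH$, the open subgroup $O$ fixes $v$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:push}]
(a) Let $A_1$ be the closure of one of the two $G_i$ in question. By Proposition \ref{pr:open}, $O:=\widehat H$ is open, and so $\widehat{G_i}=\langle O,G_i\rangle$. Let $E:=\ast_O\,\widehat{G_i}$, with its canonical map $\pi:E\to L$. The universal property gives $\varphi:L\to E$ restricting to the inclusion on each $G_i$, and $\pi\varphi=\mathrm{id}$. The open subgroup $\varphi^{-1}(O)$ contains $H$, hence contains $O$. Together with $\pi\varphi=\mathrm{id}$, this shows that $\varphi$ is the identity on $O$. Since $O$ and the $G_i$ generate $E$, the map $\varphi$ is onto, and so it is inverse to $\pi$.

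(b) Taking a direct sum, we find one $H$-fixed vector $v$ moved by two of the $G_i$. For any other $H$-fixed vector $v'$, apply Proposition \ref{pr:vec} to $(v,v')$.

(c) The amalgamated subgroup of a non-trivial amalgam has infinite index, whereas open subgroups of $L$ have finite index. So by (a) all but at most one $G_i$ lie in $\widehat H$. Then by (b) there is a $j$ such that all $G_i$ with $i\ne j$ fix every $H$-fixed vector in every real representation. Every $G_j$-fixed vector is thus $L$-fixed, and Theorem \ref{th:epi} applies.
\end{proof}

Together, (a) and (b) say that an $H$-fixed vector moved by two factors has open stabilizer. For instance, two copies of $SL(2,\bR)$, or of $SL(2,\bQ_p)$, have no pushout over the diagonal subgroup: look at the adjoint representation.

\begin{corollary}
Let each $G_i$ be a connected group that is compact or semisimple Lie, and let $H$ be arbitrary. The pushout exists if and only if some $G_j$ has dense image in every completion.
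\end{corollary}
\begin{proof}
If some $G_j$ does, then $\ci(G_j)$ bounds the indices of all completions, and Corollary \ref{co:lie} applies. Conversely a pushout $L$ is connected, so some $G_j\to L$ is an epimorphism. Let $S$ be the closure of its image. Representations of $G_j$ are completely reducible. So for compact normal $K$ with $L/K$ Lie, there is a $G_j$-equivariant projection of $\Lie(L/K)$ onto $\Lie(SK/K)$. By Theorem \ref{th:epi} it is $L$-equivariant. Hence every $SK$ is normal, and so is $S$. The map $L\to L/S$ agrees with the trivial map on $G_j$, so $S=L$.
\end{proof}

\section{Amalgams over compact groups}

Fix a non-empty family $H\to G_i$ with $H$ compact, and let $D_i,R_i\trianglelefteq G_i$ be as in the Introduction. We write $HD_i$ and $HR_i$ for their products with the image of $H$. The $D_i$ all have the same preimage $D_H\le H$, and $\overline H:=H/D_H$ embeds in every tdlc group $G_i/D_i$. Consider the condition
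\begin{enumerate}[(i)]
\item $HD_i$ is open in $G_i$ for all $i$, or equals $G_i$ for all but at most one $i$.
\end{enumerate}
When it holds, $T:=\ast_{\overline H}\,(G_i/D_i)$ is either an open amalgam or one of its own factors. So $T$ is a tdlc group, and by the definition of $D_i$ it is the tdlc colimit.

\begin{theorem}\label{th:cpct}
The family has a pushout in $\LCG$ if and only if it satisfies (i) and the following two conditions.
\begin{enumerate}
\item[(ii)] $HR_i$ contains $G_{i,0}$ for all $i$, or equals $G_i$ for all but at most one $i$.
\item[(iii)] There is a $d$ such that, for every representation $V$ of $T$ and all $G_i$-equivariant morphisms $\psi_i:D_i\to V$, the subrepresentation generated by the $\psi_i(D_i)$ has dimension at most $d$.
\end{enumerate}
Condition (iii) can be omitted if no $G_{i,0}$ has a non-trivial morphism to $\bR$.
\end{theorem}
\begin{proof}
In the first three steps $L$ is a pushout.

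\step{Step 1: (i) is necessary.} The group $D_i$ is the preimage of $L_0$. Since $H$ is compact, $\widehat H=HL_0$, whose preimage in $G_i$ is $HD_i$. Apply Theorem \ref{th:push}(a).

\step{Step 2: (ii) is necessary.} The group $R_i$ is the preimage of the common kernel $R$ of all representations of $L$. By Theorem \ref{th:push}(b), it suffices to show that an element $x\in L$ fixing all $H$-fixed vectors lies in $HR$. Suppose $\rho(x)\notin\rho(H)$ for some representation $\rho$. Stone--Weierstrass and averaging give a right-$\rho(H)$-invariant polynomial on matrices that separates $1$ from $\rho(x)$. This is an $H$-fixed vector moved by $x$. So $\rho(x)\in\rho(H)$ for all $\rho$. By taking direct sums and using compactness, one $h\in H$ satisfies $\rho(h)=\rho(x)$ for all $\rho$.

\step{Step 3: (iii) is necessary.} Given $V$ and $\psi_i$, note that $D_i$ acts trivially on $V$, and put
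\[
E_i:=(V\rtimes G_i)\big/\{(-\psi_i(y),y)\ |\ y\in D_i\}.
\]
This is a locally compact extension of $G_i/D_i$ by $V$, and $G_i\to E_i$ restricts to $\psi_i$ on $D_i$. Since $\psi_i$ kills the image of the compact group $D_H$, the preimage of $\overline H$ in $E_i$ is canonically $V\rtimes\overline H$. By (i), the amalgam $E$ of the $E_i$ over $V\rtimes\overline H$ is locally compact, with $E/V=T$. The cocone $G_i\to E$ extends to $L$, and the extension maps $L_0$ into $V$. The closure of the image of $L_0$ is a subrepresentation containing every $\psi_i(D_i)$. By Proposition \ref{pr:ci} its dimension is at most $\ci(L_0)$.

\step{Step 4: sufficiency.} By Theorem \ref{th:colim}, \eqref{eq:mono} and Lemma \ref{le:cocpct}, it is enough to bound $\ci(M_0)$ for completions $M\ge T$. Dividing by $W(M_0)$, assume $M_0$ is Lie without non-trivial compact normal subgroups. Let $Z$ be the identity component of its center, a vector group. We denote subgroups of $H$ and $G_i$ and their images in $M$ by the same letters.

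The adjoint representation of $M$ on $\Lie(M_0)$ kills $R_i$, so $R_i$ centralizes $M_0$. Suppose $G_{i,0}\le HR_i$. Then $\Ad(G_{i,0})\le\Ad(H)_0=\Ad(H_0)$, so $G_{i,0}$ lies in the direct product of $H_0$ and the center of $M_0$. It is connected and contains $H_0$, so
\begin{equation}\label{eq:hz}
G_{i,0}Z=H_0\times Z.
\end{equation}
We now define a closed connected subgroup $S\trianglelefteq M$ according to the two cases of (ii).
\begin{itemize}
\item If $G_{i,0}\le HR_i$ for all $i$, then by \eqref{eq:hz} every $G_i$ normalizes $H_0\times Z$, and hence its largest compact subgroup $H_0$. So $H_0$ is normal in $M$, and therefore trivial. Put $S:=\{1\}$.
\item If $G_i=HR_i$ for all $i\ne j$, let $S$ be the closure of $G_{j,0}$. It is normalized by $G_j\ge H$ and centralized by all $R_i$, so it is normal. By Proposition \ref{pr:ci}, $\ci(S)$ is bounded independently of $M$.
\end{itemize}
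Either way \eqref{eq:hz} gives $M^c\le\overline{SZ}$. By Lemma \ref{le:cocpct}, $M_0/S$ then has cocompact center, so $V:=(M_0/S)/W(M_0/S)$ is a vector group. It is a representation of $M/M_0=T$, and the maps $\psi_i:D_i\to M_0\to V$ are equivariant. The subrepresentation generated by the $\psi_i(G_{i,0})$ contains the image of $M^c$, which is cocompact, so it is all of $V$. Hence
\[
\ci(M_0)=\ci(S)+\dim V\le\ci(S)+d.
\]
If no $G_{i,0}$ maps non-trivially to $\bR$, the same argument gives $V=0$ without using (iii).
\end{proof}

\begin{corollary}
Let $G_i$ be closed subgroups of a tdlc group, all containing a compact subgroup $H$, and at least two of them different from $H$. Their pushout over $H$ exists in $\LCG$ if and only if $H$ is open in every $G_i$.
\end{corollary}
\begin{proof}
Here $D_i$ and $G_{i,0}$ are trivial, so only (i) remains.
\end{proof}

\subsection{Side-note on degenerate pushouts}\label{ss:ex}

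The following examples show that the statements above cannot be simplified in the ways one might first try. The epimorphism in Theorem \ref{th:push}(c), to begin with, need not have dense image.

\begin{example}
Let $P_1,P_2$ be the maximal parabolic subgroups of $SL(3,\bC)$ containing a Borel subgroup $B$. Then $SL(3,\bC)$ is their pushout over $B$.

Completions are connected, hence inverse limits of Lie groups, so it suffices to extend cocones into a Lie group $M$. Take Chevalley generators $e_a,h_a,f_a$ of $\mathfrak{sl}(3,\bC)\otimes_\bR\bC$ adapted to $B$. Each lies in the complexified Lie algebra of $P_1$ or $P_2$. Their images in $\Lie(M)\otimes\bC$ satisfy all of Serre's relations, except possibly those between distinct $f_a$ and $f_b$. Those hold as well, because the image of $f_b$ is killed by $e_a$ and is a weight vector in a finite-dimensional module over $\langle e_a,h_a,f_a\rangle$. The resulting Lie algebra map is real, since the $\Lie(P_s)$ generate. It integrates because $SL(3,\bC)$ is simply connected.
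\end{example}

Next, $\widehat H$ cannot be replaced by $\overline{HL_0}$ in Theorem \ref{th:push}(a).

\begin{example}
Let $F$ be a non-trivial finite group, and amalgamate two copies of $F^{\bZ}\rtimes\bZ$ over $H=\bZ=\langle t\rangle$. The compact group $F^\bZ$ has no proper open $t$-stable subgroup. In a tdlc group there is a largest compact $t$-stable subgroup with that property, the {\it nub} of $t$ \cite{wil-nub}. So in every tdlc cocone the two copies of $F^\bZ$ land in one compact subgroup. The tdlc colimit is therefore $P\rtimes\bZ$, with $P$ the free profinite product of the two copies. By Corollary \ref{co:lie} the pushout $L$ exists. In $L/L_0=P\rtimes\bZ$ the subgroup $H$ is closed and not open, and it contains neither factor.
\end{example}

Part (c) of the same theorem needs its hypothesis, even when $\widehat H$ is not open.

\begin{example}
Real representations of $SL(2,\bQ_p)$ are trivial. So by Theorem \ref{th:cpct}, $SL(2,\bR)$ and $SL(2,\bQ_p)$ have a pushout over the trivial group, with different exceptional indices in (i) and (ii). The pushout maps onto the direct product of the two groups, so neither structure map is an epimorphism.
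\end{example}

Finally, two compact groups can have a pushout over a non-open subgroup without any collapse.

\begin{example}
Write $SL(2,\bQ_p)=K_1*_HK_2$, with $K_s$ maximal compact and $H$ an Iwahori subgroup \cite[\S II.1.4]{ser}. Put $G_1:=SO(3)^{K_1/H}\rtimes K_1$ and $G_2:=K_2$. These embed compatibly in $SO(3)^{SL(2,\bQ_p)/H}\rtimes SL(2,\bQ_p)$. Condition (i) holds because $HG_{s,0}$ is open in $G_s$. A cocone into $GL(n,\bR)$ induces a representation of $SL(2,\bQ_p)$, so it kills $K_1$ and $K_2$. It then kills $G_1$, which is the normal closure of $K_1$. So (ii) holds as well, and the pushout exists.
\end{example}

\end{document}
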